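# A Pfaffian formula for the genus of a plane curve, and the exact locus of good specialization

Claude

*Autonomous unpublished manuscript*

**Abstract.** To a ternary form $f$ of degree $n$ we attach an explicit skew-symmetric matrix whose entries have degree at most three in $f$. For every reduced $f$, its corank is twice the total delta invariant of the curve $f=0$. It follows that the curves which are reducible or have geometric genus less than $g$ are cut out by explicit integer forms of degree $n^2-1+4g$. This interpolates between Ruppert's theorem ($g=0$) and the discriminant ($g$ maximal). It gives the exact set of specializations of a parametric curve that preserve degree, irreducibility and genus, together with degree and height bounds.

## 1. Introduction

Throughout, $n\ge2$, and $k$ is an algebraically closed field of characteristic $0$ or $p>n(n-1)$. "Genus" means geometric genus, and $\pi=(n-1)(n-2)/2$.

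Let $F\in k[t_1,\dots,t_s][X,Y]$ have degree $n$ in $(X,Y)$ and degree at most $e$ in $t$. Suppose that $F$ is absolutely irreducible over $k(t)$, of genus $g$. Call $t^0\in k^s$ **good** if $F(t^0;X,Y)$ is irreducible of degree $n$ and genus $g$, and **bad** otherwise. The problem is to describe the bad set.

### 1.1 Previous results

* Falkensteiner and Sendra [FS] use singular points, blow-ups and Gröbner bases to construct, in characteristic zero, an open set on which the specialized curve is either reducible or of genus $g$. For $g=0$ they also obtain irreducibility and specialize a parametrization. Their conditions are sufficient but not necessary, and no degree bound is given. The complement is treated recursively by prime decomposition.
* Reducibility alone is detected exactly by Noether forms. Ruppert [Ru] showed that these can be taken of degree $n^2-1$; see [BCN] for $p>n(n-1)$, and [BC] for multiplicities. These forms do not detect a drop in genus.
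* Dèbes [De] and Bodin–Dèbes–Najib [BDN] make Grothendieck's good reduction criterion explicit. They obtain a polynomial, of degree at most $16n^5e$ in each parameter, whose nonvanishing keeps the branch points of a projection distinct. This condition is again only sufficient.
* For $g=\pi$ the bad set is defined by the discriminant, which has degree $3(n-1)^2$. Determinantal formulas for it go back to Sylvester; see [Jo].
* Cadman, Mond and van Straten [CMS] obtained Pfaffian equations for the genus strata in the miniversal deformation of an irreducible plane curve *germ*. Their equations come from the period map and are local and analytic.

To my knowledge, no global closed formula for the bad set, and no $O(n^2)$ bound for its equations, was known for general $0<g<\pi$.

### 1.2 The matrix

Let $S=k[x_0,x_1,x_2]$, $f\in S_n$ and $f_j=\partial f/\partial x_j$. Give monomial bases to
$$U=S_{n-3},\qquad V=S_{2n-3},\qquad W=(S_{n-2})^3 .$$
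Their dimensions are $\pi$, $\pi+w$ and $w$, where
$$w=3n(n-1)/2=n^2-1+\pi .$$
Regard $a\in W$ as a vector field, and define $D:W\to U$ and $J:W\to V$ by
$$Da=\operatorname{div}a=\sum_j\partial a_j/\partial x_j,\qquad Ja=a(f)=\sum_j a_jf_j .$$

Take a second set of variables $y$ and the usual divided differences
$$\Delta_ih=\frac{h(y_0,\dots,y_{i-1},x_i,\dots,x_2)-h(y_0,\dots,y_i,x_{i+1},\dots,x_2)}{x_i-y_i}.$$
The Bezoutian $b(x,y)=\det(\Delta_if_j)$ is homogeneous of degree $3n-6$. Put $\Theta=b(x,y)+b(y,x)$. Let $B$ be the matrix of coefficients of $x^\alpha y^\beta$ in $\Theta$, for $|\alpha|=n-3$ and $|\beta|=2n-3$. Define
$$
M(f)=\begin{pmatrix}0&B&D\\-B^{T}&0&J\\-D^{T}&-J^{T}&0\end{pmatrix},
$$
with blocks indexed by $U,V,W$. This matrix has size $2(\pi+w)=2(n-1)(2n-1)$. The entries of $D$, $J$ and $B$ are integer forms in the coefficients of $f$, of degrees $0$, $1$ and $3$.

### 1.3 New results

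For reduced $f$, let $\delta(f)$ be the sum of the delta invariants of the singular points of the projective curve $f=0$.

**Theorem A.** *For every reduced $f\in S_n$, with arbitrary singularities,*
$$\operatorname{corank}M(f)=2\delta(f).$$
*In particular, if $f$ is irreducible of genus $g$, then $\operatorname{rank}M(f)=3n(n-1)+2g$.*

Thus, among reduced curves, all the Severi loci $\{\delta\ge m\}$ are rank loci of one matrix.

Let $0\le g\le\pi$, and let $I$ be a set of $n^2-1+2g$ monomials of $V$. Let $\Phi_{g,I}(f)$ be the Pfaffian of the principal submatrix of $M(f)$ indexed by $I$ and the full bases of $U$ and $W$.

**Theorem B.** *The $\Phi_{g,I}$ are integer forms of degree*
$$N=n^2-1+4g$$
*in the coefficients of $f$. An arbitrary $f\in S_n$ is irreducible of genus at least $g$ if and only if $\Phi_{g,I}(f)\ne0$ for some $I$.*

The case $g=0$ recovers Ruppert's theorem, and the case $g=\pi$ recovers the discriminant. The intermediate cases are new.

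**Theorem C.** *Let $F$ be as above, and let $f_t$ be its homogenization of degree $n$ in $X,Y$.*

1. *The bad set is exactly the common zero set of the polynomials $\Phi_{g,I}(f_t)\in k[t]$. They have degree at most $eN\le3e(n-1)^2$.*
2. *If $s=1$, there are at most $eN$ bad values. Moreover,*
$$\sum_{t\in k,\ f_t\text{ reduced}}\big((g-g_t)+(r_t-1)\big)\le eN,$$
*where $r_t$ is the number of components of $f_t=0$ and $g_t$ is the sum of their genera. Every summand is nonnegative.*

This replaces the conditional, sufficient criterion of [FS] by a necessary and sufficient one in closed form. It requires no singular points, blow-ups, factorizations or field extensions.

There is also an arithmetic version. Write $\|\cdot\|$ for the sum of the absolute values of the coefficients of a polynomial.

**Theorem D.** *Let $f\in\mathbb Z[x_0,x_1,x_2]$ be an absolutely irreducible form of degree $n$ and genus $g$. For a prime $p>n(n-1)$, the reduction of $f$ is absolutely irreducible of genus $g$ if and only if $p\nmid\gcd_I\Phi_{g,I}(f)$. The product of the primes $p>n(n-1)$ for which this fails is at most $(2n^3\|f\|)^{N}$.*

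Section 6 shows that, in characteristic zero, the degree $N$ is optimal for $g=\pi$ and asymptotically optimal when $\pi-g=o(n^2)$. I do not claim optimality for small $g$.

**Sources of the method.** We use a two-step truncation of the complex underlying the pole order spectral sequence [DS]. Section 2 extends to this complex Jouanolou's description of Koszul duality by Bezoutians [Jo]. The cocycle used there is modelled on the Chern character of the diagonal matrix factorization [PV]. Section 3 uses K. Saito's logarithmic residues, in their description as the dual of the Jacobian ideal [GS]. The idea of detecting the genus by a skew form comes from [CMS].

## 2. The corank as a hypercohomology group

In this section $f\in S_n$ is arbitrary. Put
$$R=(D,J):W\to U\oplus V,$$
and define $T:U^*\oplus V^*\to U\oplus V$ by $T(\lambda,\varphi)=(B\varphi,-B^T\lambda)$. Then
$$M(f)=\begin{pmatrix}T&R\\-R^T&0\end{pmatrix}.$$
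Let $\bar T:\ker R^T\to\operatorname{coker}R$ be the map induced by $T$. The cokernel of $M(f)$ surjects onto $\operatorname{coker}R^T$ with kernel $\operatorname{coker}\bar T$. Hence
$$\operatorname{corank}M(f)=\dim\operatorname{coker}\bar T+\dim\operatorname{coker}R^T. \tag{1}$$

Let $\Omega^q$ be the module of polynomial $q$-forms, graded by $\deg x_i=\deg dx_i=1$. Let $\varepsilon$ be a central symbol with $\varepsilon^2=0$. For $\sigma\subset\{0,1,2\}$ put $x_\sigma=\prod_{i\in\sigma}x_i$ and
$$K_\sigma^q=\Omega^q[1/x_\sigma]_{(q-1)n}\ \oplus\ \varepsilon\,\Omega^q[1/x_\sigma]_{(q-2)n},\qquad d_f=df\wedge{}+\varepsilon d .$$
This is a complex. Allowing arbitrary homogeneous denominators gives a complex $\mathcal K$ of sheaves on $\mathbb P^2$, with coherent terms and $k$-linear differential.

Identify $3$-forms with functions, and $2$-forms with vector fields, by means of $dx_0\,dx_1\,dx_2$. The last differential is then
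$$d_f(a+\varepsilon a')=a(f)+\varepsilon\big(\operatorname{div}a+a'(f)\big). \tag{2}$$

**Proposition 1.** $\operatorname{corank}M(f)=\dim\mathbb H^3(\mathbb P^2,\mathcal K)$.

*Proof.* **Step 1: an exact sequence.** Let $\chi_0,\chi_1,\chi_2$ be exterior variables that anticommute with $1$-forms and with $d$. Write $\chi_\sigma$ for their ordered products. Form the augmented Čech complex
$$\check C=\bigoplus_{\sigma,q}\chi_\sigma K^q_\sigma,$$
with total degree $|\sigma|+q$ and differential $\chi_0+\chi_1+\chi_2+d_f$.

The terms with $\sigma\neq\emptyset$ form a subcomplex. It computes the hypercohomology of $\mathcal K$, shifted by one. The quotient is $K_\emptyset$. So there is an exact sequence
$$H^3(\check C)\xrightarrow{\ \rho\ }H^3(K_\emptyset)\to\mathbb H^3(\mathbb P^2,\mathcal K)\to H^4(\check C)\to0. \tag{3}$$
We have $K^2_\emptyset=W$ and $K^3_\emptyset=V\oplus\varepsilon U$. By (2), $H^3(K_\emptyset)=\operatorname{coker}R$.

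**Step 2: the cohomology of $\check C$.** The augmented Čech complex of $S$ has cohomology only in degree $3$. That cohomology module $\Lambda$ has as a basis the Laurent monomials with all three exponents negative. Identify $S_m^*$ with $\Lambda_{-m-3}$ by
$$\mu\mapsto\hat\mu=\sum_\alpha\mu(x^\alpha)\,x^{-\alpha-(1,1,1)}.$$
Multiplication by a polynomial is then dual to multiplication by it, and $\partial/\partial x_j$ is dual to $-\partial/\partial x_j$.

Projection to the $\chi_0\chi_1\chi_2$-component gives a quasi-isomorphism from $\check C$ to the analogue of $K_\emptyset$ with coefficients in $\Lambda$, shifted by three. Since $\Lambda_m=0$ for $m>-3$, this complex has only two terms:
$$\Lambda_{-n}\oplus\varepsilon\Lambda_{-2n}\longrightarrow\varepsilon(\Lambda_{-n-1})^3=\varepsilon W^* .$$
For $(\lambda,\varphi)\in U^*\oplus V^*$, its differential sends $\hat\lambda-\varepsilon\hat\varphi$ to
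$$\varepsilon(d\hat\lambda-\hat\varphi\,df)=-\varepsilon R^T(\lambda,\varphi).$$
Thus $H^3(\check C)=\ker R^T$ and $H^4(\check C)=\operatorname{coker}R^T$. By (1) and (3), it remains to show that $2\rho=\pm\bar T$.

**Step 3: an explicit cocycle.** Put $z_i=x_i-y_i$. Choose homogeneous polynomials $\gamma_i(x,y)$ of degree $n-1$ with $f(x)-f(y)=\sum z_i\gamma_i$. With $d=d_x+d_y$, set
$$\kappa_i=\big(\chi_i+d(z_i\gamma_i)\big)\wedge\frac{dz_i}{z_i}=\chi_i\frac{dz_i}{z_i}+d\gamma_i\wedge dz_i,\qquad\kappa=\kappa_0\kappa_1\kappa_2 .$$
Each $\kappa_i$ is even, is $d$-closed, and is annihilated by $\chi_i+d(z_i\gamma_i)$. Therefore
$$\Big(\sum\chi_i+df(x)-df(y)+\varepsilon d_x+\varepsilon d_y\Big)\kappa=0. \tag{4}$$
Expand $1/z_i=\sum_{m\ge0}y_i^mx_i^{-m-1}$. The coefficient of $\chi_\sigma$ in $\kappa$ is then a differential form with coefficients in $S[1/x_\sigma][[y]]$.

Fix $(\lambda,\varphi)\in\ker R^T$. Let $\lambda$ and $\varphi$ act on power series in $y$ through their parts of degree $n-3$ and $2n-3$ respectively, and put $\psi=\lambda-\varepsilon\varphi$. For a form $\xi$ in $x$ and $\chi$, define
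$$\Psi\big(\xi\wedge h(y)\,dy_0\,dy_1\,dy_2\big)=\psi(h)\,\xi .$$
Let $\Psi$ vanish on terms with fewer than three $dy_i$. Only finitely many terms of a series contribute. The map $\Psi$ commutes with $d_x$ and with left multiplication by $\chi_i$ and $df(x)$.

It also kills the image of $-df(y)\wedge{}+\varepsilon d_y$. Indeed, for a vector field $a$ in $y$,
$$\psi\big(-a(f)+\varepsilon\operatorname{div}a\big)=-\lambda(a(f))+\varepsilon\big(\lambda(\operatorname{div}a)+\varphi(a(f))\big)=0.$$
The first term vanishes because $a(f)$ has order at least $n-1$. The second depends only on the part of $a$ in $W$, and vanishes because $R^T(\lambda,\varphi)=0$.

By (4), $\Psi(\kappa)$ is a cocycle. It has the degrees required to lie in $\check C^3$. To see this, put $q=3-|\sigma|$. The $\chi_\sigma$-coefficient of $\kappa$ is a $(q+3)$-form, homogeneous of degree $qn$. The $\lambda$-part of $\Psi$ lowers this degree by $n$, and the $\varphi$-part lowers it by $2n$.

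Up to universal signs, the two extreme components of $\Psi(\kappa)$ are as follows.

* The $\chi_0\chi_1\chi_2$-component is $\psi\big(1/(z_0z_1z_2)\big)=\hat\lambda-\varepsilon\hat\varphi$.
* The $\chi$-free component is $\psi(G)$, where $G=\det\big((\partial_{x_j}+\partial_{y_j})\gamma_i\big)$. This holds because $d\gamma_i\equiv\sum_j(\partial_{x_j}+\partial_{y_j})\gamma_i\,dx_j$ modulo $dz_0,dz_1,dz_2$.

Hence $\rho(\lambda,\varphi)=\pm[\psi(G)]$, with a sign independent of all choices.

The choice $\gamma_i=\Delta_if$ gives $G=b(x,y)$, since $(\partial_{x_j}+\partial_{y_j})\Delta_if=\Delta_if_j$. The choice $\gamma_i=(\Delta_if)(y,x)$ gives $G=b(y,x)$. Adding the two formulas and using the symmetry of $\Theta$, we get
$$2\rho(\lambda,\varphi)=\pm[\psi(\Theta)]=\pm[B^T\lambda-\varepsilon B\varphi]=\mp\bar T(\lambda,\varphi).\qquad\square$$

## 3. The local calculation and the proof of Theorem A

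Assume now that $f$ is reduced. The $\varepsilon$-part of $\mathcal K$ and the quotient by it are both Koszul complexes on $f_0,f_1,f_2$. So $\mathcal K$ is exact away from the common zeros of the $f_j$. By Euler's formula these are the singular points of the curve, a finite set. The cohomology sheaves of $\mathcal K$ therefore have no higher cohomology, and
$$\mathbb H^3(\mathbb P^2,\mathcal K)=\bigoplus_{P\text{ singular}}\mathcal H^3(\mathcal K)_P .$$
Theorem A follows from Proposition 1, the next proposition, and the genus formula $g=\pi-\delta$.

**Proposition 2.** $\dim\mathcal H^3(\mathcal K)_P=2\delta_P$.

*Proof.* **Step 1: affine form.** We may assume that $P$ lies in the chart $x_0=1$. Let $\mathcal O$ be the local ring of the plane at $P$. Put
$$h(u,v)=f(1,u,v),\qquad\mathfrak t=(h,h_u,h_v),\qquad\tau=\dim\mathcal O/\mathfrak t .$$
Let $E$ be the Euler field. In (2), write uniquely $a=(c/n)E+\xi$, where $c$ has degree $n-3$ and $\xi$ has no $\partial/\partial x_0$-component. Then $a(f)=cf+\xi(f)$ and $\operatorname{div}a=c+\operatorname{div}\xi$. After dehomogenizing, the elements $a'(f)$ run through $\mathfrak t$. Thus
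$$\dim\mathcal H^3(\mathcal K)_P=\tau+\dim\mathcal O/(\mathfrak t+L), \tag{5}$$
where
$$L=\{c+\operatorname{div}\xi:\ c\in\mathcal O,\ \xi\in\mathcal O\partial_u\oplus\mathcal O\partial_v,\ ch+\xi(h)=0\}.$$

The right side of (5) is invariant under linear changes of $u,v$. So we may assume that $h_u$ and $h_v$ are nonzerodivisors in $A=\mathcal O/(h)$. By Bézout's theorem,
$$\operatorname{ord}h_v\le n(n-1)\quad\text{on every branch at }P. \tag{6}$$

Let $\bar A$ be the normalization of $A$, let $\mathfrak c=A:\bar A$ be the conductor, and let $\mathfrak j=(h_u,h_v)A$. Put
$$\theta=h_v\partial_u-h_u\partial_v,\qquad\omega=du/h_v=-dv/h_u .$$
Then $ds=\theta(s)\omega$ for every $s$ in the total ring of fractions of $A$. We use two classical facts about reduced plane curve singularities [Ba], [Ku, Ch. 17].

* The ring $A$ is Gorenstein. Hence $\mathfrak a\mapsto A:\mathfrak a$ is an inclusion-reversing involution on fractional ideals containing a nonzerodivisor, and it preserves the lengths of quotients.
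* The module $\Omega_{\bar A}$ of regular differentials on the normalization equals $\mathfrak c\,\omega$.

Since $\mathfrak j\omega=A\,du+A\,dv\subset\Omega_{\bar A}$, we have $\mathfrak j\subset\mathfrak c$. With $\mathfrak j^*=A:\mathfrak j$, it follows that $\bar A\subset\mathfrak j^*$ and
$$\dim\mathfrak j^*/A=\dim A/\mathfrak j=\tau,\qquad\dim\bar A/A=\dim A/\mathfrak c=\delta_P. \tag{7}$$

**Step 2: the image of $L$ in $A$ is $\theta(\mathfrak j^*)$.** A field $\xi=\xi_1\partial_u+\xi_2\partial_v$ satisfies $\xi(h)\in(h)$ exactly when
$$(\xi_1,\xi_2)=s\,(h_v,-h_u)\quad\text{in }A^2$$
for some $s\in\mathfrak j^*$. Every $s\in\mathfrak j^*$ occurs in this way. If $\xi(h)=-ch$, then over $\mathcal O[1/h_v]$ we have
$$\xi=\frac{\xi_1}{h_v}\,\theta-\frac{ch}{h_v}\,\partial_v .$$
Since $\operatorname{div}\theta=0$, this gives $c+\operatorname{div}\xi\equiv\theta(s)\pmod h$, as claimed.

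As $\theta(A)\subset\mathfrak j$, we obtain a $k$-linear map
$$\bar\theta:\mathfrak j^*/A\to A/\mathfrak j$$
with cokernel $\mathcal O/(\mathfrak t+L)$. By (7), its kernel and cokernel have the same dimension.

**Step 3: $\ker\bar\theta\subset\bar A/A$.** Suppose that $s\in\mathfrak j^*$ has a pole of order $m>0$ on some branch. Since $sh_v\in A$, (6) gives $m\le n(n-1)$, so $m\ne0$ in $k$. Then $ds$ has a pole. Hence $\theta(s)\notin\mathfrak c$, and in particular $\theta(s)\notin\mathfrak j$.

**Step 4: $\bar\theta$ maps $\bar A/A$ onto $\mathfrak c/\mathfrak j$.** We have $\theta(\bar A)\subset\mathfrak c$ because $d\bar A\subset\Omega_{\bar A}$. Also
$$\mathfrak j\omega\supset h_v\mathfrak c\,\omega=h_v\Omega_{\bar A}.$$
So, given $\eta\in\Omega_{\bar A}$, it suffices to find $s\in\bar A$ with $ds\equiv\eta\pmod{h_v\Omega_{\bar A}}$.

On a branch with uniformizer $z$, this only requires integrating the terms $z^jdz$ with $j<\operatorname{ord}h_v$. By (6), the integers $j+1$ are invertible in $k$. The Chinese remainder theorem then provides $s\in\bar A$ with the required jets on all branches.

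Steps 3 and 4, with (7), give
$$\dim\ker\bar\theta=\delta_P-(\tau-\delta_P)=2\delta_P-\tau .$$
Substituting in (5) proves the proposition. $\square$

## 4. Proof of Theorem B

We need Ruppert's criterion [Ru] in the following form. A proof is included for completeness.

**Lemma 3.** *The map $R$ is injective if and only if $f$ is irreducible.*

*Proof.* The kernel of $R$ consists of the $\eta\in\Omega^2_n$ with $d\eta=0$ and $df\wedge\eta=0$. Let $\iota$ be contraction with the Euler field.

Suppose $f=f'f''$ with coprime factors of positive degrees $n',n''$. Then $\eta=df'\wedge df''$ lies in the kernel. If $\eta=0$, applying $\iota$ gives $n'f'\,df''=n''f''\,df'$. So $f'$ divides $df'$, whence $df'=0$, contradicting Euler's formula. Such products are dense among the forms that are reducible or zero, and non-injectivity is a closed condition. This proves one direction.

Now let $f$ be irreducible, say with $f_0\neq0$. Take $\eta\in\ker R$ and put $\alpha=\iota\eta=\sum\alpha_i\,dx_i$. Then
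$$d\alpha=n\eta,\qquad df\wedge\alpha=nf\eta,$$
so $d(\alpha/f)=0$. The second identity also shows that $\alpha=s\,df+f\zeta$, where $s=\alpha_0/f_0$ and $\zeta\in\Omega^1[1/f_0]$. Thus $ds\wedge df=-f\,d\zeta$.

It follows that $s$, as a rational function on the curve, has zero differential. Its degree is at most $n(n-1)$, so by the assumption on the characteristic it is a constant $s_0$. The coefficients of $\alpha-s_0\,df$ have degree $n-1$ and vanish on the curve, so $\alpha=s_0\,df$. Finally $0=\iota\alpha=ns_0f$. Hence $\alpha=0$ and $\eta=0$. $\square$

*Proof of Theorem B.* Give the indices in $U,V,W$ the weights $1,2,-1$. Each nonzero entry of $M(f)$ is homogeneous in $f$, of degree equal to the sum of the weights of its row and column. So $\Phi_{g,I}$ is homogeneous of degree
$$\pi+2(n^2-1+2g)-w=N.$$
The submatrix defining it has size $2w+2g$.

Suppose $\Phi_{g,I}(f)\neq0$. Then the columns of $M(f)$ indexed by $W$ are independent, so $f$ is irreducible by Lemma 3. Also $\operatorname{rank}M(f)\ge2w+2g$, so the genus is at least $g$ by Theorem A.

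Conversely, let $f$ be irreducible of genus $g'\ge g$. The map $D$ is surjective, since $\operatorname{div}(cE)=nc$ for $c\in U$. So the rows of $D$ are independent. By Lemma 3, we can complete them by a set $I_0$ of $n^2-1$ rows of $J$ to an invertible matrix $R_0$. The principal submatrix of $M(f)$ indexed by $U,I_0,W$ is
$$P=\begin{pmatrix}*&R_0\\-R_0^T&0\end{pmatrix},$$
which is invertible of size $2w$.

By Theorem A, the Schur complement $Q$ of $P$ in $M(f)$ is skew-symmetric of rank $2g'$. So $Q$ has a nonzero principal Pfaffian of size $2g'$. By Pfaffian expansion it also has one of size $2g$, say with index set $I_1$. Then
$$\Phi_{g,I_0\cup I_1}(f)=\pm\operatorname{Pf}(P)\operatorname{Pf}(Q_{I_1})\ne0.\qquad\square$$

The proof shows that a nonvanishing $\Phi_{g,I}$ can be found by Gaussian elimination.

## 5. Specialization

*Proof of Theorem C.* (1) By Theorem A over $\overline{k(t)}$, the matrix $M(f_t)$ has rank $2w+2g$. Its rank cannot increase under specialization. So every irreducible $f_{t^0}$ has genus at most $g$.

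Moreover, $f_{t^0}$ is irreducible exactly when $F(t^0;X,Y)$ is irreducible of degree $n$, because a drop in degree makes $f_{t^0}$ divisible by the homogenizing variable. Now apply Theorem B. The degree bound follows from $N\le n^2-1+4\pi=3(n-1)^2$.

(2) By Theorem B over $\overline{k(t)}$, some $\Phi(t)=\Phi_{g,I}(f_t)$ is nonzero. It has degree at most $eN$ and vanishes at every bad value.

Let $f_{t^0}$ be reduced, and put $m=(g-g_{t^0})+(r_{t^0}-1)$. The genus formula gives $\delta(f_{t^0})=\pi-g+m$. By Theorem A,
$$\operatorname{rank}M(f_{t^0})=2w+2g-2m.$$
Hence $m\ge0$, and the submatrix defining $\Phi$ has corank at least $2m$ at $t^0$. Its determinant $\Phi^2$ therefore vanishes there to order at least $2m$. Summing over $t^0$ gives the inequality. $\square$

*Proof of Theorem D.* The matrix $M(f)$ is integral, and its rank cannot increase modulo $p$. The equivalence follows exactly as in Theorem C(1). Some $\Phi_{g,I}(f)$ is nonzero, so it remains to bound these integers.

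Rescale $f$ so that $\|f\|=n^{-2}$. Then
$$\sum_j\|f_j\|=1/n,\qquad\sum_{i,j}\|\Delta_if_j\|\le1 .$$
The arithmetic–geometric mean inequality gives
$$\|\Theta\|\le2\prod_j\sum_i\|\Delta_if_j\|\le2/27 .$$
Every row and column of $J$ has $\ell^1$-norm at most $1/n$. Every row and column of $D$ has $\ell^1$-norm at most $n$. So the rows of $M(f)$ indexed by $V$ have norm at most $1$, and the other $\pi+w$ rows have norm at most $n+1$. Hadamard's inequality gives
$$|\Phi_{g,I}|\le(n+1)^{(\pi+w)/2}\le(2n)^N .$$
Undoing the scaling multiplies this by $(n^2\|f\|)^N$. $\square$

**Remark (all strata at once).** Theorem B also describes the other strata of parameter space without recursion. For $2\le m\le n$, the set where $F$ is irreducible of degree $m$ and genus $j$ is given by three conditions:

* the terms of degree greater than $m$ vanish;
* some $\Phi_{j,I}$ is nonzero;
* all $\Phi_{j+1,I}$ vanish (an empty condition if $j$ is maximal).

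Here the $\Phi$ are formed in degree $m$ from the truncation of $F$. In particular, irreducible curves of each genus are separated from reducible ones, which the decomposition in [FS, §6] does not do in positive genus.

## 6. Sharpness

**Proposition 4.** *Let $\operatorname{char}k=0$, $0\le g\le\pi$, $m=\lfloor(n-1)/2\rfloor$ and $\delta=\pi-g$. Suppose $\delta\le m(m+1)/2$. For every $e\ge1$ there is a one-parameter family as in Theorem C with exactly $e(N-3\delta)$ bad values. Consequently, every system of equations for the common zero set of the $\Phi_{g,I}$ contains one of degree at least $N-3\delta$.*

*Proof.* Let $Z$ be the blow-up of $\mathbb P^2$ at $\delta$ general points, with exceptional curves $E_i$ and line class $H$. The points impose independent conditions on forms of degree $m-1$. So their ideal sheaf is $m$-regular, and is generated by forms of degree $m$. Hence $H$ and $mH-\sum E_i$ together embed $Z$ in a product of projective spaces. Therefore
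$$\mathcal L=nH-2\sum E_i=(n-2m)H+2\Big(mH-\sum E_i\Big)$$
is very ample. Its smooth members are irreducible of genus $g$.

Take a Lefschetz pencil in $|\mathcal L|$, so that each singular member has a single singular point, a node. Let $\nu$ be the number of singular members. Computing the Euler characteristic of the total space of the pencil in two ways gives
$$(3+\delta)+(n^2-4\delta)=2(2-2g)+\nu .$$
So $\nu=N-3\delta$.

No member contains an $E_i$, because $(\mathcal L-E_i)\cdot E_i=3$ is incompatible with a single node. Hence the plane image of each singular member is reducible or has genus $g-1$. The smooth members give irreducible plane curves of degree $n$ and genus $g$.

We thus have a pencil of plane curves with exactly $\nu$ bad members. Place a good member at infinity, and replace the parameter by a general polynomial of degree $e$. This gives the required family. Finally, in any system of equations for the bad locus, some equation is not identically zero on the pencil. It has at least $\nu$ zeros there, so its degree is at least $\nu$. $\square$
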